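\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{Modulation equations for a strongly nonlinear resonant granular chain at arbitrary mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an uncompressed chain of beads with Hertzian contacts of exponent $\alpha>1$, each bead carrying a harmonic resonator. Liu, James, Kevrekidis and Vainchtein proved that waves of small amplitude $\e$ obey the discrete $p$-Schr\"odinger (DpS) equation when the mass ratio $\rho$ is at least of order $\e^{2(1-\alpha)}$. For finite $\rho$ they formally derived generalized DpS equations. We justify these equations for every $\rho>0$ and every $\alpha>1$ on the full modulation time scale $\e^{1-\alpha}$. The result covers all spatially periodic data with positive mean contact force, and all exponentially localized perturbations of traveling waves and dark breather profiles. Contacts may open and graze. The relative error is $O((\rho\e^{\alpha-1})^{1/2})$ in a local mean square norm, and this rate is optimal. For localized data we show that the ordinary DpS equation is valid if and only if $\rho\e^{\alpha-1}\to\infty$, and that the envelope freezes when $\rho\e^{\alpha-1}\to0$. Long-lived dark breathers are obtained at every mass ratio.
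\end{abstract}

\section{Introduction}\label{sec:intro}

A chain of elastic beads that touch without being compressed has no linear sound speed. Its waves are entirely due to the Hertzian contact force, which vanishes under tension and has limited smoothness \cite{Nest}. Attaching a resonator to each bead adds an internal frequency, and hence a carrier oscillation that the contacts can modulate. Such locally resonant chains have been built from beads with internal masses \cite{Bon}, beads with external rings \cite{Gan} and stacked rods \cite{Kim}.

Much of the subsequent analysis concerns particular waves. Solitary waves were constructed for special mass ratios in \cite{KSX,FGW}, pulse propagation was studied asymptotically in \cite{Vor}, and breathers under precompression were examined in \cite{LJKV2}. For the initial value problem, Hadadifard and Wright \cite{HW} proved that a chain with light resonators stays close to a Fermi--Pasta--Ulam lattice on bounded time intervals. They assume a smooth potential with positive linear stiffness, which excludes the present model.

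Slow modulations in uncompressed chains were first described for Newton's cradle, where James \cite{J11} derived the discrete $p$-Schr\"odinger (DpS) equation and Bid\'egaray-Fesquet, Dumas and James \cite{BDJ} justified it. The work closest to ours is that of Liu, James, Kevrekidis and Vainchtein \cite{LJKV}. Let $\e$ be the wave amplitude, $\alpha>1$ the contact exponent and $\rho$ the ratio of resonator mass to bead mass. Theorem 3.1 of \cite{LJKV} establishes the DpS approximation on times of order $\e^{1-\alpha}$ provided that $\rho\gtrsim\e^{2(1-\alpha)}$, so the resonators must become infinitely heavy as $\e\to0$. For finite $\rho$, that paper formally derives \emph{generalized DpS equations} and uses them to compute traveling waves and dark breathers. It also identifies $\rho\sim\e^{1-\alpha}$ as a critical scaling, on formal and numerical grounds. To our knowledge, no error estimate is available for the generalized equations.

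In this work we remove the restriction to heavy resonators. Our main result, Theorem~\ref{th:main}, justifies the generalized DpS equations for every fixed $\rho>0$, and uniformly as $\rho$ grows up to a small multiple of $\e^{1-\alpha}$. Its hypotheses hold for all periodic data with positive mean contact force and for all exponentially localized perturbations of stationary backgrounds (Theorem~\ref{th:adm}). Its error bound is optimal (Theorem~\ref{th:opt}). For heavier resonators we justify a coupled system that contains the DpS equation as a limit, and we prove that $\e^{1-\alpha}$ is the exact threshold of validity of that equation (Theorem~\ref{th:large}).

Two difficulties arise at finite $\rho$. First, the mean displacement carries sound waves whose speed, measured in the slow time, diverges as $\e\to0$. The usual Gronwall argument then has a divergent exponent. This is analogous to the subsonic limit of the Zakharov system \cite{SW,OT}, and we handle it by combining averaging \cite{SVM} with the relative energy method \cite{Daf}. A related modified energy is used in \cite{HW}. Second, for $\alpha\le3/2$, which includes spherical beads, the averaged stiffness is not Lipschitz at amplitudes where a contact begins to open. Using the symmetries of the averaged potential, we show that only the total variation of a fractional power of the distance to this threshold enters the estimate. We then bound that variation by an argument in the spirit of results on roots of differentiable functions \cite{CJS,GG}.

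The model is set up in Sec.~\ref{sec:model}, and the approximation theorems are proved in Sec.~\ref{sec:mod}. In Sec.~\ref{sec:tw} we verify the hypotheses of the main theorem and prove that its rate is optimal. Sections~\ref{sec:bright} and \ref{sec:dark} deal with bright and dark breathers, and Sec.~\ref{sec:end} lists some remaining questions.

\section{The model}\label{sec:model}

Let $u_n$ and $v_n$, $n\in\mathbb Z$, be the displacements of the beads and of the resonators. After a rescaling of time and amplitude that normalizes the resonator stiffness, the equations of motion are
\begin{equation}\label{eq:chain}
\ddot u=-\delta^+f(\delta^-u)-(u-v),\qquad \rho\,\ddot v=u-v,\qquad f(x)=(-x)_+^\alpha .
\end{equation}
Here $(\delta^+u)_n=u_{n+1}-u_n$ and $(\delta^-u)_n=u_n-u_{n-1}$. We write $\Delta=\delta^+\delta^-$. Throughout the paper $\alpha>1$ and $\rho\ge\rho_0$, where $\rho_0>0$ is arbitrary and fixed. The constants $c,C>0$ never depend on $\e$ or $\rho$.

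We introduce the parameters
\[
\omega=\sqrt{1+1/\rho},\qquad \eta=\e^{\alpha-1}/\omega^4,\qquad \nu=(\rho\eta)^{-1/2},\qquad \mu=\eta\nu ,
\]
the fast phase $\theta=\omega t$ and the slow time $\tau=\eta\theta$. A prime denotes $d/d\tau$. Note that
\begin{equation}\label{eq:par}
\mu\nu=1/\rho,\qquad \mu^2=\eta/\rho,\qquad\text{and}\qquad \eta\le\mu\le(\rho_0\nu)^{-1}\ \text{ if }\nu\ge1 .
\end{equation}
We separate the centers of mass from the internal oscillations by setting
\[
u=\e(B+Q),\qquad v=\e(B-Q/\rho),\qquad A=\tfrac12(Q-i\partial_\theta Q)e^{-i\theta},
\]
so that $Q=2\Rea(Ae^{i\theta})$. The strain variables and the contact forces are
\[
a=\delta^-A,\quad b=\delta^-B,\quad X_n=(b_n,a_n)\in\mathbb R\times\mathbb C,\quad F(\theta,X)=f\big(b+2\Rea(ae^{i\theta})\big),
\]
and we abbreviate $F_n=F(\theta,X_n)$. Equations \eqref{eq:chain} become $\partial_\theta^2Q+Q=-\eta\,\delta^+F$ and $\partial^2_\theta B=-(\eta/\rho)\,\delta^+F$, that is,
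\begin{equation}\label{eq:AB}
2iA'=-\delta^+(e^{-i\theta}F),\qquad B''=-\nu^2\delta^+F,\qquad \theta=\tau/\eta .
\end{equation}
In terms of the strains and of $w=B'/\nu$, this gives
\begin{equation}\label{eq:exact}
a'=\tfrac i2\Delta(e^{-i\theta}F),\qquad b'=\nu\,\delta^-w,\qquad w'=-\nu\,\delta^+F .
\end{equation}
Both systems are exact, and both are locally well posed in $\ell_p$ for $1\le p\le\infty$. The parameter $\nu$ is the scale of the sound speed in slow time. At fixed $\rho$ it diverges like $\e^{(1-\alpha)/2}$.

\section{Modulation equations for small amplitude waves}\label{sec:mod}

\subsection{Derivation of the averaged equations}

Let $\av{\cdot}$ denote the mean over $\theta\in[0,2\pi]$ at fixed $X$, and define
\[
g=\av{F},\qquad k=\av{e^{-i\theta}F},\qquad W=\av{F^{1+1/\alpha}}/(\alpha+1).
\]
The function $W(X)$ is convex, $C^2$, homogeneous of degree $\alpha+1$ and invariant under rotations of $a$. Identifying $\mathbb C$ with $\mathbb R^2$, we have $W_b=-g$ and $\nabla_aW=-2k$. Moreover $|k|\le g$ and $k=-ha$ with $h$ real. The functions $g$ and $h$ depend only on $b$ and $|a|$, and they coincide with $g_\alpha$ and $h_\alpha$ in \cite{LJKV}. Where $g>0$, we have
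\begin{equation}\label{eq:bounds}
-g^{1/\alpha}\le b\le 2|a|-g^{1/\alpha},\qquad -g_b\ge\frac{\alpha g}{2|a|-b}>0 .
\end{equation}
The lower bound on $b$ is Jensen's inequality. The other two bounds follow from $F\le(2|a|-b)^\alpha$.

Averaging \eqref{eq:AB} gives the coupled system
\begin{equation}\label{eq:avg}
2iA'=-\delta^+k(X),\qquad B''=-\nu^2\delta^+g(X).
\end{equation}
For $\nu=0$ and $B=0$ it reduces to the DpS equation
\begin{equation}\label{eq:dps}
iA'=\omega_0\,\delta^+\big(|\delta^-A|^{\alpha-1}\delta^-A\big),\qquad \omega_0=h(0,1)/2 .
\end{equation}
As $\nu\to\infty$ it formally yields the generalized DpS equations of \cite{LJKV}, whose strain form is
\begin{equation}\label{eq:gdps}
a'=\tfrac i2\Delta k(X),\qquad g(X_n)=P(\tau)\quad\text{for all }n .
\end{equation}
We call the mean contact force $P$ the \emph{pressure}. It is not determined by \eqref{eq:gdps} alone.

We will use two standard averaging tools. Suppose that $R(\theta,Y)$ is $2\pi$-periodic with zero mean in $\theta$. Suppose also that it is bounded and H\"older continuous in $Y$, with exponent $\kappa\le1$, on the range of a curve with $\|Y'\|\le L$. Freezing $Y$ on successive intervals of length $2\pi\eta$ shows that
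\begin{equation}\label{eq:freeze}
\int_0^\tau R(s/\eta,Y(s))\,ds=O\big(\eta+(\eta L)^\kappa\big),\qquad 0\le\tau\le T .
\end{equation}
Next, let $\Phi,\Psi,\Theta$ be the periodic functions of $\theta$ with zero mean defined by
\[
\partial_\theta\Phi=F-g,\qquad \partial_\theta\Psi=\Phi,\qquad \partial_\theta\Theta=e^{-i\theta}F-k .
\]
They are $C^1$ in $X$, and $D$ will denote differentiation with respect to $X$.

\subsection{Modulation equations at large $\rho$}

We first treat bounded $\nu$, that is, $\rho\gtrsim\e^{1-\alpha}$. Write $Y=(A,B,B')$.

\begin{thm}\label{th:large}
Fix $T,M,\nu_1>0$ and $1\le p\le\infty$. There exist $c,C>0$ for which the following statements hold.

(i) Let $\nu\le\nu_1$, and let $Y^0$ solve \eqref{eq:avg} with $\|Y^0\|_p\le M$ on $[0,T]$. If $d=\|Y(0)-Y^0(0)\|_p+\eta\le c$, then the solution of \eqref{eq:AB} satisfies $\|Y-Y^0\|_p\le Cd$ on $[0,T]$.

(ii) The same holds for $Y^0=(A^0,0,0)$, where $A^0$ solves \eqref{eq:dps}, if $d$ is replaced by $d+\nu^2$.

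(iii) Let $p<\infty$, let $A^0\ne0$ solve \eqref{eq:dps} in $\ell_p$ on $[0,T]$, and let $Y(0)=(A^0(0),0,0)$. There is $c_1>0$, depending on $A^0$, such that for all small $\e$ and all $\rho\ge\rho_0$,
\[
\sup_{0\le\tau\le T}\big(\|A-A^0\|_p+\|B\|_p\big)\ge c_1\min(1,\nu^2).
\]
\end{thm}

Part (ii) contains Theorem 3.1 of \cite{LJKV}. Indeed, the assumptions made there give $\nu^2=O(\eta)$, $\omega-1=O(\eta^2)$ and $d=O(\eta)$, and hence an error $O(\e^\alpha)$ in $u$. Parts (ii) and (iii) show that for localized data this accuracy requires $\rho\gtrsim\e^{2(1-\alpha)}$, whereas the relative error tends to zero if and only if $\rho\e^{\alpha-1}\to\infty$. Part (i) retains the accuracy $O(\e^\alpha)$ down to the critical scaling, where the expansion in \cite{LJKV} leaves $B$ undetermined. It also holds, with the same proof, for $Y=(a,b,B')$.

To prove the theorem, write \eqref{eq:AB} as $Y'=\mathcal N(\theta,Y)$. The map $\mathcal N$ is Lipschitz on bounded subsets of $\ell_p^3$, uniformly for $\nu\le\nu_1$. We have
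\[
(Y-Y^0)'=[\mathcal N(\theta,Y)-\mathcal N(\theta,Y^0)]+[\mathcal N(\theta,Y^0)-\av{\mathcal N}(Y^0)]+[\av{\mathcal N}(Y^0)-(Y^0)'].
\]
The integral of the second bracket is $O(\eta)$ by \eqref{eq:freeze}. The third bracket vanishes in case (i) and is $O(\nu^2)$ in case (ii). Gronwall's lemma gives the stated bounds as long as $\|Y-Y^0\|_p\le1$, and hence on $[0,T]$ if $c$ is small.

For (iii), call the supremum $\mathcal D$. We may assume that $\mathcal D\le1$, in which case the solution exists on $[0,T]$. The sequence $g(0,\delta^-A^0(0))$ is nonzero and tends to zero at infinity, so it is not constant. We can therefore choose $n$ and $\tau_0\le T$ such that
\[
I=\int_0^{\tau_0}\!\!\int_0^\tau\big(\delta^+g(0,\delta^-A^0(s))\big)_n\,ds\,d\tau\ne0 .
\]
By \eqref{eq:AB} and \eqref{eq:freeze}, $B_n(\tau_0)=-\nu^2(I+O(\mathcal D)+O(\eta))$. Thus $\mathcal D\ge\nu^2(|I|/2-C\mathcal D)$ for small $\e$, which gives (iii) and ends the proof of Theorem~\ref{th:large}.

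\subsection{Generalized DpS equations at finite $\rho$}

We now let $\nu$ be large. Define $r_*>0$ by $g(-2r_*,r_*)=1$, and set
\[
z(X)=g(X)^{-2/\alpha}|a|^2-r_*^2,\qquad \gamma=\min\big(\tfrac34,\alpha-\tfrac12\big)>\tfrac12,\qquad \varphi(z)=\operatorname{sign}(z)|z|^\gamma .
\]
By homogeneity, $z$ has the same sign as $b+2|a|$. A contact thus opens during each oscillation if $z>0$, remains closed if $z<0$, and grazes if $z=0$. For a solution $X^0$ of \eqref{eq:gdps} we put $z_n=z(X^0_n)$ and $m_n=|z_n'||z_n|^{\gamma-1}$, with $m_n=0$ whenever $z_n'=0$. The set of times at which $z_n=0$ and $z_n'\neq0$ is countable.

A solution $X^0=(b^0,a^0)\in C^1([0,T],\ell_\infty)$ of \eqref{eq:gdps} with $P>0$ is called \emph{admissible} if
\begin{itemize}
\item[(A1)] $(b^0)'=\delta^-U$ for some bounded $U$ whose components are absolutely continuous in $\tau$, with $\|U'\|_\infty\in L^1(0,T)$;
\item[(A2)] $\|m\|_\infty\in L^1(0,T)$.
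\end{itemize}
Here $U$ plays the role of $B'$, and (A1) is the condition that selects the pressure. We show in Sec.~\ref{sec:tw} that both conditions hold for the natural initial value problems, without any transversality assumption on grazing.

Since sound travels $O(\nu)$ sites in unit slow time, we measure errors by their mean square over such distances:
\[
\|\xi\|_*=\sup_{j\in\mathbb Z}\Big(\frac1\nu\sum_ne^{-|n-j|/\nu}|\xi_n|^2\Big)^{1/2},\qquad \nu\ge1 .
\]
Summing geometric series gives
\begin{equation}\label{eq:norms}
\nu^{-1/2}\|\xi\|_\infty\le\|\xi\|_*\le\sqrt3\,\|\xi\|_\infty,\qquad \|\xi\|_\infty\le\sqrt N\,\|\xi\|_*\ \text{ if $\xi$ is $N$-periodic}.
\end{equation}

\begin{thm}\label{th:main}
Let $\alpha>1$ and $\rho_0>0$, and let $X^0$ be an admissible solution of \eqref{eq:gdps} on $[0,T]$. There exist $\nu_0\ge1$ and $c_*,C_*>0$ with the following property. If $\rho\ge\rho_0$, $\nu\ge\nu_0$ and
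\[
d_0=\|X(0)-X^0(0)\|_*+\|w(0)\|_*\le c_*\nu^{-1/2},
\]
then the solution of \eqref{eq:exact} exists on $[0,T]$ and satisfies
\begin{equation}\label{eq:main}
\|X(\tau)-X^0(\tau)\|_*+\|w(\tau)\|_*\le C_*\big(d_0+\nu^{-1}\big),\qquad 0\le\tau\le T .
\end{equation}
\end{thm}

The condition $\nu\ge\nu_0$ holds for each fixed $\rho$ once $\e$ is small. The remaining range $\nu\le\nu_0$ is that of Theorem~\ref{th:large}. If $d_0=O(\nu^{-1})$, which allows initial center of mass velocities of order $\e^\alpha$, then in the original variables
\begin{equation}\label{eq:phys}
\big\|\delta^-u-\e\big(b^0+2\Rea(a^0e^{i\omega t})\big)\big\|_*+\big\|\delta^-v-\e\big(b^0-\tfrac2\rho\Rea(a^0e^{i\omega t})\big)\big\|_*\le C\rho^{1/2}\e^{(\alpha+1)/2}
\end{equation}
for $0\le t\le T\omega^3\e^{1-\alpha}$. By \eqref{eq:norms}, the same bound holds at every site of a ring of fixed size. On the infinite chain the error at every site is $O(\e\nu^{-1/2})=o(\e)$.

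We turn to the proof of Theorem~\ref{th:main}. We first quantify the singularity of $W$ at grazing and remove the fast oscillations by a change of variables. We then construct an energy in which the terms of order $\nu$ appear only as a flux.

\step{Regularity of the averaged potential.}
For $X$ in a compact subset of $\{g>0\}$ with $z(X)\ne0$, and for $|\hat X-X|\le1$, we claim that
\begin{equation}\label{eq:hess}
|D^2W(\hat X)-D^2W(X)|\le C|z(X)|^{\gamma-1}|\hat X-X| .
\end{equation}
Put $\sigma=\frac32-\gamma$, so that $\frac12<\sigma<1$ and $\sigma\ge2-\alpha$. For bounded $y$ and bounded $x\ne0$,
\[
|f_x(x+y)-f_x(x)|\le C|y||x|^{-\sigma}.
\]
For $|y|\le|x|/2$ this follows from the mean value theorem. Otherwise the left side is at most $C|y|^{\alpha-1}\le C|y|^{1-\sigma}$. It is therefore enough to bound $\av{|b+2r\cos\theta|^{-\sigma}}$, where $r=|a|$, and we may restrict $\theta$ to $[0,\pi]$.

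Let $\Gamma=b+2r$, and recall from \eqref{eq:bounds} that $2r-b\ge c$. If $\Gamma<0$, then $|\Gamma|+4r\ge c$, so
\[
|b+2r\cos\theta|=|\Gamma|+2r(1-\cos\theta)\ge c(|\Gamma|+\theta^2).
\]
If $\Gamma>0$, then $r\ge c$, and $b+2r\cos\theta$ vanishes at a point $\theta_0\le\pi-c$ with $\theta_0^2$ comparable to $\Gamma$. In this case
\[
|b+2r\cos\theta|=2r|\cos\theta-\cos\theta_0|\ge c|\theta^2-\theta_0^2| .
\]
In both cases, rescaling $\theta$ by $|\Gamma|^{1/2}$ bounds the mean by $C|\Gamma|^{1/2-\sigma}=C|\Gamma|^{\gamma-1}$. Finally, $g(-2r,r)=(r/r_*)^\alpha$ gives $|z|\le C|g(-2r,r)-g(b,r)|\le C|\Gamma|$. This proves \eqref{eq:hess}.

By monotonicity in $b$ and homogeneity, the equation $g(b,a)=P>0$ has a unique solution, of the form
\begin{equation}\label{eq:beta}
b=P^{1/\alpha}\beta(z),\qquad z=P^{-2/\alpha}|a|^2-r_*^2 .
\end{equation}
The function $\beta$ is smooth near $z=-r_*^2$, because $g$ is analytic in $(b,r^2)$ when $b<-2r$. Elsewhere it is $C^1$, with $\beta_z=-g_r/(2rg_b)$ evaluated at $P=1$. By \eqref{eq:hess}, $\beta_z$ is locally Lipschitz for $z\ne0$ with constant $C|z|^{\gamma-1}$. Integrating, we obtain on bounded sets
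\begin{equation}\label{eq:betaz}
|\beta_z(z)-\beta_z(\hat z)|\le C|\varphi(z)-\varphi(\hat z)| .
\end{equation}

\step{Removal of the fast oscillations.}
Choose $c_0\le\frac12$ such that $g\ge\frac12\min P$ within distance $2c_0$ of every $X^0_n(\tau)$. We work on the largest interval $[0,\tau_1]\subset[0,T]$ on which $\|X-X^0\|_\infty\le c_0$. This interval is nontrivial if $c_*<c_0$. The solution cannot blow up on it, since $w'$ is bounded there. Define
\[
\tilde a=a-\tfrac{i\eta}2\Delta\Theta,\qquad \tilde b=b+\mu^2\Delta\Psi,\qquad \tilde w=w+\mu\,\delta^+\Phi ,
\]
with the correctors evaluated at $(\theta,X_n)$. By \eqref{eq:par}, $\tilde X-X=O(\eta)$ and $\tilde w-w=O(\mu)$ in $\ell_\infty$. In particular $\|\tilde X-X^0\|_\infty\le2c_0$ if $\nu_0$ is large. Since $\theta'=1/\eta$ and $\mu/\eta=\nu$, differentiation gives the exact equations
\begin{align*}
\tilde a'&=\tfrac i2\Delta k(X)-\tfrac{i\eta}2\Delta(D\Theta\,X'),\\
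\tilde b'&=\nu\,\delta^-\tilde w+\mu^2\Delta(D\Psi\,X'),\\
\tilde w'&=-\nu\,\delta^+g(X)+\mu\,\delta^+(D\Phi\,X').
\end{align*}
Set $\xi=(\xi^b,\xi^a)=\tilde X-X^0$, $\zeta=\tilde w-U/\nu$ and $G_n=g(\tilde X_n)-P$. Then
\[
b'=\nu\,\delta^-\zeta+\delta^-U-\rho^{-1}\Delta\Phi,\qquad\text{so}\qquad |X_n'|\le C\big(1+\nu|\zeta_n|+\nu|\zeta_{n-1}|\big).
\]
Replacing $X$ by $\tilde X$ in $k$ and $g$ changes the right sides by $O(\nu\eta)=O(\mu)$. Using (A1) and \eqref{eq:gdps}, we find
\begin{equation}\label{eq:err}
\begin{split}
(\xi^a)'&=\tfrac i2\Delta\big(k(\tilde X)-k(X^0)\big)+R^a,\\
(\xi^b)'&=\nu\,\delta^-\zeta+R^b,\\
\zeta'&=-\nu\,\delta^+G-U'/\nu+R^w .
\end{split}
\end{equation}
The factors $\eta$, $\mu^2$ and $\mu$ that multiply $X'$ are all $O(\nu^{-1})$ by \eqref{eq:par}. Hence
\begin{equation}\label{eq:rem}
|R^a_n|+|R^b_n|+|R^w_n|\le C\Big(\nu^{-1}+\sum_{|l|\le2}|\zeta_{n+l}|\Big).
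\end{equation}

\step{The relative energy.}
Let
\[
\mathcal W_n=W(\tilde X_n)-W(X^0_n)-\nabla W(X^0_n)\cdot\xi_n,\qquad E_n=\tfrac12\zeta_n^2+\mathcal W_n+|\xi_n^a|^2 .
\]
On the segment joining $X^0_n$ to $\tilde X_n$, the Hessian $D^2W$ is nonnegative and bounded, and $W_{bb}\ge c$ by \eqref{eq:bounds}. The triangle inequality for the associated seminorm gives $|\xi_n^b|^2\le C(D^2W[\xi_n,\xi_n]+|\xi_n^a|^2)$. Thus $E_n$ is comparable to $\zeta_n^2+|\xi_n|^2$. Moreover,
\begin{gather*}
\mathcal W_n'=\big(\nabla W(\tilde X_n)-\nabla W(X^0_n)\big)\cdot\xi_n'+(X_n^0)'\cdot Z_n,\\
Z_n=\nabla W(\tilde X_n)-\nabla W(X^0_n)-D^2W(X^0_n)\xi_n .
\end{gather*}
When \eqref{eq:err} is inserted in $E_n'$, the terms of order $\nu$ combine into
\[
-\nu G_n(\delta^-\zeta)_n-\nu\zeta_n(\delta^+G)_n=-\nu\,(G_{n+1}\zeta_n-G_n\zeta_{n-1}).
\]
We estimate the other terms by \eqref{eq:rem}, the Lipschitz continuity of $\nabla W$, and $2\nu^{-1}|\zeta_n|\le\nu^{-2}+\zeta_n^2$. This yields
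\begin{equation}\label{eq:local}
E_n'\le-\nu\,(G_{n+1}\zeta_n-G_n\zeta_{n-1})+C(1+\|U'\|_\infty)\Big(\nu^{-2}+\sum_{|l|\le2}E_{n+l}\Big)+(X^0_n)'\cdot Z_n .
\end{equation}

\step{The contribution of grazing contacts.}
We claim that for almost every $\tau$,
\begin{equation}\label{eq:Z}
|(X^0_n)'\cdot Z_n|\le C(1+m_n)|\xi_n|^2 .
\end{equation}
We drop the index $n$. If $z\neq0$, then \eqref{eq:hess} gives $|Z|\le C|z|^{\gamma-1}|\xi|^2$, which settles the case $|z|\ge r_*^2/2$. If $|z|<r_*^2/2$, then $|a^0|\ge c$. We write $(a^0)'=(\lambda_1+i\lambda_2)a^0$ and decompose
\[
(X^0)'=\mathcal MX^0+(\lambda_3,0),\qquad \mathcal M(b,a)=\big(\lambda_1b,(\lambda_1+i\lambda_2)a\big),\qquad \lambda_3=|a^0|\,\big(b^0/|a^0|\big)' .
\]
The real numbers $\lambda_1,\lambda_2$ are bounded. By \eqref{eq:beta}, $b^0/|a^0|=\beta(z)(z+r_*^2)^{-1/2}$, so $|\lambda_3|\le C|z'|$. The contribution of $(\lambda_3,0)$ is therefore at most $Cm|\xi|^2$.

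For the other part, homogeneity and rotation invariance give
\[
\mathcal MX\cdot\nabla W(X)=(\alpha+1)\lambda_1W(X)\qquad\text{for all }X .
\]
Using this identity at $\tilde X$ and at $X^0$, together with its derivative at $X^0$ in the direction $\xi$, we obtain
\[
\mathcal MX^0\cdot Z=(\alpha+1)\lambda_1\mathcal W-\mathcal M\xi\cdot\big(\nabla W(\tilde X)-\nabla W(X^0)\big).
\]
The right side is $O(|\xi|^2)$ because $W$ is $C^2$. This proves \eqref{eq:Z}.

\step{Conclusion.}
Fix $j$, and put $\psi_n=e^{-|n-j|/\nu}$ and $\mathcal E_j=\nu^{-1}\sum_n\psi_nE_n$. We have $\sum_n\psi_n\le3\nu$ and $|\psi_n-\psi_{n-1}|\le2\psi_n/\nu$. After summation by parts, the flux in \eqref{eq:local} contributes
\[
\sum_n(\psi_n-\psi_{n-1})G_n\zeta_{n-1}\le C\mathcal E_j
\]
to $\mathcal E_j'$. Consequently,
\[
\mathcal E_j'\le C\big(1+\|U'\|_\infty+\|m\|_\infty\big)\big(\mathcal E_j+\nu^{-2}\big).
\]
The coefficient is integrable by (A1) and (A2), and $\mathcal E_j(0)\le C(d_0+\nu^{-1})^2$. Gronwall's lemma gives $\mathcal E_j\le C(d_0+\nu^{-1})^2$ on $[0,\tau_1]$, uniformly in $j$. Since $\tilde X-X$ and $\zeta-w$ are $O(\nu^{-1})$ in $\ell_\infty$, this is \eqref{eq:main} on $[0,\tau_1]$. Finally, \eqref{eq:norms} gives
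\[
\|X-X^0\|_\infty\le C(c_*+\nu_0^{-1/2})\le c_0/2
\]
if $c_*$ is small and $\nu_0$ is large. Hence $\tau_1=T$, and Theorem~\ref{th:main} is proved.

\section{Traveling waves and their perturbations}\label{sec:tw}

\subsection{Admissible solutions}

We call a bounded solution of \eqref{eq:gdps} \emph{stationary} if $P>0$ is constant and $a_n(\tau)=a_n^se^{i\Omega\tau}$ with $\Omega$ real. Such a solution is admissible, with $U=0$ and $m=0$. Examples are the traveling waves of \cite{LJKV}, for which $a_n^s=re^{-iqn}$ and $\Omega=2h\sin^2(q/2)$, and the dark profiles of Sec.~\ref{sec:dark}. The next result supplies admissible solutions of arbitrary size.

\begin{thm}\label{th:adm}
Let $g(X_n(0))=P(0)>0$ for all $n$.

(a) If $X(0)$ is $N$-periodic, then \eqref{eq:gdps} has a unique global $N$-periodic solution for which $\sum_{n=1}^Nb_n$ is constant.

(b) If $|a_n(0)-a_n^s|\le Ce^{-c|n|}$ for a stationary solution with pressure $P(0)$, then \eqref{eq:gdps} has a unique global solution in $\ell_\infty$ with constant pressure.

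In both cases the solution is admissible on every interval $[0,T]$.
\end{thm}

The proof rests on a bound for the variation of $\varphi(z)$, close to the estimates for roots in \cite{CJS,GG}. We need a version that does not assume the variation to be finite. For a continuous function $y$ on $[0,T]$, let $\Var_jy$ be the maximum of $\sum_{l=1}^j|y(t_l)-y(t_{l-1})|$ over $0\le t_0\le\dots\le t_j\le T$. Then every $z\in C^1[0,T]$ satisfies
\begin{equation}\label{eq:var}
\Var_j\varphi(z)\le2T^\gamma\big(\sup|z'|+\Var_{2j}z'\big)^\gamma .
\end{equation}
To see this, assume that $z$ is not constant. Take maximizing points, and delete some of them so that the increments are nonzero and alternate in sign. By maximality, each point other than the first and the last is a local extremum of $z$, so $z'$ vanishes there. On the $l$th interval, of length $T_l$, the increment of $z$ has modulus $T_lV_l$, where $V_l$ is a value of $|z'|$ on that interval. If there is only one interval, then $V_1\le\sup|z'|$. Otherwise $z'$ vanishes at an endpoint of each interval, and $\sum V_l\le\Var_{2j}z'$. Since $\varphi$ is $\gamma$-H\"older with constant $2$, and $2\gamma>1$,
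\[
\Var_j\varphi(z)\le2\sum(T_lV_l)^\gamma\le2\Big(\sum T_l^{2\gamma}\Big)^{1/2}\Big(\sum V_l^{2\gamma}\Big)^{1/2}\le2T^\gamma\Big(\sum V_l\Big)^\gamma ,
\]
which gives \eqref{eq:var}.

We also note that summing over the components of $\{z'\ne0\}$ gives
\begin{equation}\label{eq:ac}
\gamma\int_0^T|z'||z|^{\gamma-1}\,d\tau\le\sup_j\Var_j\varphi(z).
\end{equation}
When the right side is finite, $\varphi(z)$ is absolutely continuous, with $|\varphi(z)'|=\gamma|z'||z|^{\gamma-1}$. This follows by regularizing $\varphi$ and using dominated convergence.

Eliminating $b$ by \eqref{eq:beta} turns \eqref{eq:gdps} into
\[
a'=\tfrac i2\Delta K(P,a),\qquad K(P,a)=k\big(P^{1/\alpha}\beta(z),a\big).
\]
The function $K$ is $C^1$ with locally H\"older derivatives, and $|K|\le P$.

\step{Case (a).}
Since $\partial b_n/\partial P=1/g_b<0$, the condition on $\sum b_n$ determines $P$ locally as a $C^1$ function of $a$. This gives local existence and uniqueness. The energy $H=\sum_{n=1}^NW(X_n)>0$ is conserved, because
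\[
H'=-P\sum b_n'-\Rea\sum i\,\bar k_n(\Delta k)_n=0 .
\]
Jensen's inequality gives $P^{1+1/\alpha}\le(\alpha+1)H$. As $|a_n'|\le2P$, it follows from \eqref{eq:bounds} that $X$ is bounded on bounded time intervals. The inequality $(\alpha+1)W\le(2|a|-b)P$ then bounds $P$ from below, so the solution is global.

Put $\lambda=P'/(\alpha P)$ and $q_n=P^{-2/\alpha}(|a_n|^2)'$. Differentiating \eqref{eq:beta} and using $\sum b_n'=0$, we find
\begin{gather*}
z_n'=q_n-2\lambda(z_n+r_*^2),\qquad b_n'=P^{1/\alpha}\big(\lambda\beta(z_n)+\beta_z(z_n)z_n'\big),\\
\lambda\sum_{n=1}^N\big[\beta(z_n)-2(z_n+r_*^2)\beta_z(z_n)\big]=-\sum_{n=1}^N\beta_z(z_n)q_n .
\end{gather*}
Each square bracket equals $\alpha P^{1-1/\alpha}/g_b\le-c$. The functions $P$, $z_n$ and $q_n$ are Lipschitz in $\tau$. Hence \eqref{eq:betaz} implies
\begin{equation}\label{eq:mod}
|z_n'(\tau)-z_n'(s)|+|b_n'(\tau)-b_n'(s)|\le C\Big(|\tau-s|+\sum_{l=1}^N|\varphi(z_l(\tau))-\varphi(z_l(s))|\Big).
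\end{equation}
Let $I_j=1+\sum_{l=1}^N\Var_j\varphi(z_l)$. Clearly $I_j\le Cj$, while \eqref{eq:var} and \eqref{eq:mod} give $I_j\le C_1I_{2j}^\gamma$ with $C_1\ge1$. Iterating $L$ times yields
\[
\log I_j\le\frac{\log C_1}{1-\gamma}+\gamma^L\log(C2^Lj).
\]
Letting $L\to\infty$ bounds $I_j$ independently of $j$, and (A2) follows from \eqref{eq:ac}. By \eqref{eq:mod}, each $b_n'$ is then absolutely continuous. Thus (A1) holds with the periodic sequence $U_n=\sum_{l=1}^nb_l'$.

\step{Case (b).}
At constant $P$ the vector field is bounded and locally Lipschitz on $\ell_\infty$, so the solution is unique and global. Gronwall's lemma in the exponentially weighted supremum norm gives $|a_n(\tau)-a_n^se^{i\Omega\tau}|\le Ce^{-c|n|}$ on $[0,T]$. By the equation, $z_n'$ and $z_n''$ are locally H\"older functions of $a_{n-2},\dots,a_{n+2}$, and they vanish on the stationary solution. Therefore $|z_n'|+|z_n''|\le Ce^{-c|n|}$ with a smaller $c$.

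Estimates \eqref{eq:var} and \eqref{eq:ac} now give $\sum_n\int_0^Tm_n\,d\tau<\infty$, which implies (A2). Moreover, $b_n'=P^{1/\alpha}\beta_z(z_n)z_n'$ decays exponentially in $n$. By \eqref{eq:betaz} it is absolutely continuous, with $|b_n''|\le C(|z_n''|+m_n)$. Hence (A1) holds with $U_n=\sum_{l\le n}b_l'$. This finishes the proof of Theorem~\ref{th:adm}.

\subsection{Optimality of the error bound}

In case (b), the modulation changes the length of the chain by the finite amount
\[
S(\tau)=\sum_n\big(b^0_n(\tau)-b^0_n(0)\big).
\]
The chain can accommodate this change only by emitting sound, and this limits the accuracy of \eqref{eq:gdps}.

\begin{thm}\label{th:opt}
Let $X^0$ be as in Theorem~\ref{th:adm}(b), and let $X(0)=X^0(0)$ and $w(0)=0$. Then, uniformly in $\rho\ge\rho_0$,
\[
\liminf_{\nu\to\infty}\ \nu\sup_{[0,T]}\|X-X^0\|_*\ge c\max_{[0,T]}|S| .
\]
For every $\alpha>1$ there are data for which the right side is positive.
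\end{thm}

To prove this, let $\mathcal D=\sup_{[0,T]}\|X-X^0\|_*$. Take a smooth function $\psi$ supported in $(-1,1)$ with $\psi(0)=1$, and put $\psi_n=\psi(n/\nu)$. Since $b''=-\nu^2\Delta(F-P)$ and $b'(0)=0$,
\[
\sum_n\psi_n\big(b_n(\tau)-b_n(0)\big)=-\nu^2\int_0^\tau\!\!\int_0^{s_1}\sum_n(\Delta\psi)_n(F_n-P)\,ds\,ds_1 .
\]
Theorem~\ref{th:main} bounds $X$ in $\ell_\infty$. Also $\nu^2\Delta\psi$ is bounded, and $\sum_{|n|\le\nu+1}|X_n-X_n^0|\le C\nu\mathcal D$. Replacing $F_n$ by $F(\theta,X_n^0)$ and applying \eqref{eq:freeze} shows that the right side is $O(\nu\mathcal D+\nu\eta)$. The left side is $S(\tau)+o(1)+O(\nu\mathcal D)$. Since $\nu\eta=\mu\to0$, the inequality follows.

For the example, take $P=1$ and $a^s=0$. Let $a_0(0)=r_0>0$, $a_1(0)=ir_1$ with $r_1>0$, and $a_n(0)=0$ otherwise. Write $h_n$ for the initial value of $h$ at site $n$. At $\tau=0$ we have $z_0'=r_0r_1h_1$, $z_1'=-r_0r_1h_0$ and $z_n'=0$ for the other $n$. Hence
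\[
S'(0)=r_0r_1\big(\beta_z(z_0)h_1-\beta_z(z_1)h_0\big).
\]
It is enough to show that $\beta_z/h$ has different limits as $r\to0$ and $r\to\infty$ along $g=1$.

For small $r$, we have $g=(-b)^\alpha+\alpha(\alpha-1)(-b)^{\alpha-2}r^2+O(r^4)$ and $h\to\alpha$. Thus $\beta_z/h\to(\alpha-1)/\alpha$. For large $r$, the constraint $g=1$ forces the interval of contact to shrink to $\theta=\pi$. With $f_x$ evaluated at $b+2r\cos\theta$, this gives
\[
\frac{\beta_z}{h}=\frac{\av{f_x\cos\theta}}{\av{f_x}\,\av{F\cos\theta}}\longrightarrow1 .
\]
So $S'(0)\ne0$ if $r_0$ is small and $r_1$ is large, which proves Theorem~\ref{th:opt}.

The same example shows that the choice of pressure matters. Repeat the pattern $(r_0,ir_1,0)$ with period three. At constant pressure, $b_0+b_1+b_2$ changes with $\tau$, whereas \eqref{eq:exact} conserves it for periodic $w$. The constant pressure used for rings in Sec.~4 of \cite{LJKV} is correct for unperturbed traveling waves. For general periodic data, the chain follows the variable pressure of Theorem~\ref{th:adm}(a).

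\section{Bright breathers}\label{sec:bright}

The DpS equation has localized time-periodic solutions \cite{JS}, and long-lived bright breathers were deduced from them in \cite{LJKV} for $\rho\gtrsim\e^{2(1-\alpha)}$. By Theorem~\ref{th:large}, the chain follows these solutions for times of order $\e^{1-\alpha}$, with vanishing relative error, exactly when $\rho\e^{\alpha-1}\to\infty$.

It remains to describe localized data when $\nu$ is large. Such data have zero pressure at infinity and are not covered by Theorem~\ref{th:main}. For $P=0$ we have $k=0$, so \eqref{eq:gdps} predicts a constant envelope. We now confirm this prediction.

\begin{thm}\label{th:frozen}
Fix $M,T>0$. There exist $\nu_0,C>0$ such that, if $\rho\ge\rho_0$, $\nu\ge\nu_0$ and $\|A(0)\|_2+\|B(0)\|_2+\|w(0)\|_2\le M$, then
\[
\sup_n\int_0^TF_n\,d\tau+\sup_{[0,T]}\|A(\tau)-A(0)\|_\infty\le C\nu^{-2\alpha/(3\alpha+1)} .
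\]
\end{thm}

Thus the contact forces become negligible in time average, and each resonator oscillates at its linear frequency to leading order. The proof is a quantitative form of the momentum balance used in \cite{JKC,LJKV} to exclude nontrivial exact bright breathers. We first need a bound on the energy of the centers of mass.

Conservation of $2\eta^{-1}\|A\|_2^2+\frac12\|w\|_2^2+\sum F_n^{1+1/\alpha}/(\alpha+1)$ gives global existence and $\|A\|_2\le C$. Let
\[
\mathcal H=\tfrac12\|w\|_2^2+\sum_nW(X_n),
\]
and consider the largest interval in $[0,T]$, starting at $0$, on which $\mathcal H\le\mathcal H(0)+1$. There Jensen's inequality bounds $(-b)_+$ in $\ell_{\alpha+1}$. Hence $\max_\theta F(\theta,X_n)\le((-b_n)_++2|a_n|)^\alpha$ is bounded in $\ell_{1+1/\alpha}\subset\ell_2$. It follows that $\|a'\|_2\le C$ and $\|b'\|_2+\|w'\|_2\le C\nu$. The arguments of $f$ remain in a half-line $[-C,\infty)$, on which $f_x$ is bounded and H\"older with exponent $\kappa=\min(1,\alpha-1)$.

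Let a dot between sequences denote the real $\ell_2$ product. Equations \eqref{eq:exact} give $\mathcal H'=\nu\,\delta^-w\cdot(F-g)+\nabla_aW\cdot a'$, and therefore
\begin{gather*}
\big(\mathcal H-\mu\,\delta^-w\cdot\Phi\big)'=R-\mu\,\delta^-w\cdot(D_a\Phi\,a'),\\
R=\nabla_aW\cdot\tfrac i2\Delta(e^{-i\theta}F)+\rho^{-1}\big(\Delta F\cdot\Phi-\delta^-w\cdot(\Phi_b\,\delta^-w)\big).
\end{gather*}
At fixed $(X,w)$, each of the three terms of $R$ has zero mean in $\theta$. For the first, $k\cdot i\Delta k=0$. For the second, $\Delta F\cdot\Phi=\Delta g\cdot\Phi+\frac12\partial_\theta(\Delta\Phi\cdot\Phi)$. For the third, $\av{\Phi_b}=0$. The bounds above show that $R$ is bounded and $\kappa$-H\"older in $(X,w)$ for the $\ell_2$ distance. Applying \eqref{eq:freeze} with $L=C\nu$ gives $\mathcal H(\tau)=\mathcal H(0)+O(\nu^{-\kappa})$. For large $\nu_0$ the interval is therefore all of $[0,T]$, and on it $\|w\|_2+\|F\|_{1+1/\alpha}\le C$.

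For any integer $L\ge1$, the last equation of \eqref{eq:exact} yields
\[
F_n=\frac1\nu\sum_{j=0}^{L-1}\Big(1-\frac jL\Big)w_{n+j}'+\frac1L\sum_{j=1}^LF_{n+j}.
\]
Integrating in $\tau$ and using H\"older's inequality, we get
\[
\int_0^TF_n\,d\tau\le C\big(\nu^{-1}L^{1/2}+L^{-\alpha/(\alpha+1)}\big).
\]
The choice $L=\lceil\nu^{2(\alpha+1)/(3\alpha+1)}\rceil$ gives the stated bound on the forces. Since $2|A_n'|\le F_n+F_{n+1}$, the bound on $A$ follows, and Theorem~\ref{th:frozen} is proved.

\section{Long-lived dark breathers}\label{sec:dark}

Stationary dark solutions of \eqref{eq:gdps} were computed numerically in \cite{LJKV}. Solutions of this type can be constructed by the classical method of sub- and supersolutions, and Theorem~\ref{th:main} then transfers them to the chain.

\begin{thm}\label{th:dark}
Let $P>0$, $0<\Omega<2\alpha P^{1-1/\alpha}$ and $n_0\in\{0,\frac12\}$. Equations \eqref{eq:gdps} have a stationary solution $a^0_n=(-1)^ns_ne^{i\Omega\tau}$ with pressure $P$, where $s_n$ is real, nondecreasing, odd about $n_0$, and tends to $\pm s_\infty\neq0$ as $n\to\pm\infty$.

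For every $\rho>0$, every $T>0$ and all small $\e$, the chain has a solution that satisfies \eqref{eq:phys} with this profile for $0\le t\le T\omega^3\e^{1-\alpha}$. It is thus a long-lived dark breather of frequency $\omega(1+\eta\Omega)$, site-centered if $n_0=0$ and bond-centered if $n_0=\frac12$.
\end{thm}

Only the first assertion needs proof. For real $s$, put $\chi(s)=-K(P,s)$. This function is real, odd, bounded and $C^1$, with $\chi_s(0)=\alpha P^{1-1/\alpha}$. It is nondecreasing, because $2\chi$ is the derivative of the convex function $s\mapsto\min_b[W(b,s)+Pb]$. The stationary equation reads
\[
s_n=(\mathcal Ts)_n:=\frac{\chi(s_{n+1})+2\chi(s_n)+\chi(s_{n-1})}{2\Omega}.
\]
Since $\Omega<2\chi_s(0)$, the equation $2\chi(s)=\Omega s$ has a smallest positive root $s_\infty$.

We consider sequences that are odd about $n_0$, ordered by their values at $n>n_0$. The map $\mathcal T$ preserves this class and this order. When $n_0=\frac12$, this follows from $(\mathcal Ts)_1=(\chi(s_2)+\chi(s_1))/(2\Omega)$. The map also preserves monotonicity in $n$.

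The sequence $s_n^+=s_\infty\operatorname{sign}(n-n_0)$ satisfies $\mathcal Ts^+\le s^+$. Choose $q\in(0,\pi)$ with $\chi_s(0)(1+\cos q)>\Omega$. Set $s_n^-=\lambda\sin(q(n-n_0))$ for $|n-n_0|<\pi/q$, and $s_n^-=0$ otherwise. At the finitely many sites with $0<n-n_0<\pi/q$, we have
\[
s^-_{n+1}+2s_n^-+s^-_{n-1}\ge2(1+\cos q)s_n^-,
\]
so $(\mathcal Ts^-)_n\ge s^-_n$ there for small $\lambda>0$. At the other sites $n>n_0$ this inequality is trivial. For small $\lambda$ we also have $s^-\le s^+$.

The iterates $\mathcal T^js^+$ therefore decrease to a fixed point $s\ge s^-$, which is odd about $n_0$ and nondecreasing. Its limit at $+\infty$ is a positive root of $2\chi(s)=\Omega s$ not exceeding $s_\infty$, so it equals $s_\infty$. This proves Theorem~\ref{th:dark}.

\section{Concluding remarks}\label{sec:end}

We have shown that small amplitude modulations of the resonant granular chain are organized by the parameter $\nu^2\sim\e^{1-\alpha}/\rho$. The DpS equation holds when $\nu\to0$, and the coupled system \eqref{eq:avg} holds when $\nu$ is bounded. When $\nu\to\infty$, which includes every fixed mass ratio, the generalized DpS equations hold with the optimal relative error $\nu^{-1}$, provided the pressure is positive and is chosen so that the mean velocity stays bounded. In the same limit, localized data have a frozen envelope.

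Several questions are left open. On the infinite chain, our bounds place the worst relative error in the supremum norm between $\nu^{-1}$ and $\nu^{-1/2}$, and we have not determined its exact order. We do not claim that the exponent in Theorem~\ref{th:frozen} is optimal. Theorem~\ref{th:main} assumes that the initial mean forces are nearly balanced, and data carrying sound waves of order one would require an analysis of an initial layer. Finally, the dark breathers obtained here are long-lived; we have not proved that exactly time-periodic solutions lie near them.

\end{document}
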